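\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmannounce}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\Vfd}{\mathsf{Vect}_{fd}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ac}{Ac}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

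\begin{document}
\title[The ad\`{e}le sequence and $K$-theory]{The ad\`{e}le sequence and the $K$-theory of locally compact vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arndt and Braunling computed the $K$-theory of locally compact vector spaces
over finite, $p$-adic and number fields, confirming Clausen's prediction that
$K_1$ is the source of the Artin map. We give a short proof. Over a number
field $F$, every exact sequence of such spaces is the direct sum of a split
sequence and finitely many copies of $F\to\bA\to\bA/F$. The fiber sequence of
Arndt and Braunling can then be read off from the definition of the derived
category.
\end{abstract}
\maketitle

This article gives a short proof of the main theorem of Arndt and Braunling
\cite{AB}. The background is class field theory. The source of the reciprocity
map of a field $F$ is traditionally defined case by case, and Clausen
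\cite{Cla} proposed a single replacement: the group $K_1$ of the category
$\LCA_F$ of locally compact $F$-vector spaces.\footnote{Clausen works with
$F$-modules in the derived category of locally compact groups. We use the
formulation of \cite{AB} throughout.} The two are compared by maps
\begin{equation}
\begin{array}{rll}
\psi\colon & \bZ\longrightarrow K_1(\LCA_F) & \quad\text{for finite fields,}\\
\psi\colon & F^\times\longrightarrow K_1(\LCA_{F,\mathrm{top}}) & \quad\text{for $p$-adic fields,}\\
\psi\colon & \bA^\times/F^\times\longrightarrow K_1(\LCA_F) & \quad\text{for number fields.}
\end{array}
\label{eq_psi}
\end{equation}
Here $\bA$ is the ad\`{e}le ring of $F$, and `top' means that scalar
multiplication is jointly continuous for the $p$-adic topology of $F$. The last
two maps send $x$ to the class of multiplication by $x$ on $F$, resp.\ on
$\bA$. The first is the map $K_0(F)\to K_1(\LCA_F)$ which arises because a
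finite vector space is both compact and discrete, and so is killed by two
Eilenberg swindles.

\begin{thmannounce}[Arndt--Braunling]
All three maps in Equation \ref{eq_psi} are isomorphisms.
\end{thmannounce}

See Theorem \ref{thm_agreement}. As in \cite{AB}, this follows from a
computation of the whole spectrum, and we prove that in full as well. For a
number field, $\LCA_{F,ab}$ is the category of \emph{adelic blocks}, the direct
sums of a real vector space and a topologically torsion one (Definition
\ref{def_ab}).

\begin{thmannounce}[Arndt--Braunling]
Let $K$ be any localizing invariant with values in a stable $\infty$-category.
\begin{enumerate}
\item For a finite field, $K(\LCA_F)\simeq\Sigma K(F)$.
\item For a $p$-adic field, $K(\LCA_{F,\mathrm{top}})\simeq K(F)$.
\item For a number field, there is a canonical fiber sequence
\[
K(F)\xrightarrow{\ -\otimes_F\bA\ }K(\LCA_{F,ab})\longrightarrow K(\LCA_F).
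\]
If $K$ is non-connective $K$-theory, then $K_n(\LCA_{F,ab})$ is the restricted
product of the groups $K_n(F_v)$ with respect to the subgroups $K_n(\cO_v)$.
\end{enumerate}
\end{thmannounce}

See Propositions \ref{prop_finite} and \ref{prop_local} for (1) and (2), and
Theorems \ref{thm_main} and \ref{thm_Kab} for (3). The substance lies in the
fiber sequence. We derive it from the following statement, which appears to be
new.

\begin{thmannounce}
Let $F$ be a number field. Every exact sequence in $\LCA_F$ is isomorphic to
the direct sum of a split sequence and finitely many copies of the ad\`{e}le
sequence
\[
F\hookrightarrow\bA\twoheadrightarrow\bA/F.
\]
\end{thmannounce}

See Theorem \ref{thm_normalform}. The derived category is by definition the
quotient of complexes up to homotopy by acyclic complexes. By the theorem, the
acyclic complexes are generated by the ad\`{e}le sequence. Its derived
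endomorphism ring is $F$, so they contribute $K(F)$. Complexes up to homotopy
only see split sequences, and by additivity they contribute $K(\LCA_{F,ab})$.
This gives the fiber sequence.

We compare this with the earlier proofs. Arndt and Braunling introduce two
intermediate categories of quasi-adelic objects, verify Schlichting's left
$s$-filtering conditions for two inclusions, identify both quotient exact
categories, and link the results by a resolution theorem. The simplest earlier
proof known to us is that of Braunling, Henrard and van Roosmalen \cite{BHR},
which also covers semisimple $\bQ$-algebras. They divide out first the compact
modules and then the adelic blocks, using the localization theorem for
percolating subcategories, one-sided exact categories, and exact hulls.
Localization arguments of these kinds reappear in \cite{Bra} and
\cite[\S 6.1]{Mat}. The proof below forms no quotient of an exact category, so
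it needs none of these theorems. Its input is Pontryagin duality, the structure
theorem for locally compact abelian groups, and the fact that $F$ is discrete
and cocompact in $\bA$.

Several ingredients are borrowed. Proposition \ref{prop_structure} is the
filtration of Hoffmann and Spitzweck \cite{HS}, shown to split in
\cite{AB,BHR}. Lemma \ref{lem_projinj} was conjectured in \cite{AB} and first
proved in \cite{BHR}. The plan of \S\ref{sect_Kab} is that of \cite{AB}. We give
direct proofs of all these results. The use of swindles for compact and
discrete objects is due to Clausen, who credits a suggestion of Lurie, and the
characterization of $\bA$ through the ad\`{e}le sequence goes back to Levin
\cite{Lev}. Finally, comparing an exact structure with the split one by means
of a few distinguished sequences is an idea from Auslander--Reiten theory; see
\cite{But,Aus} for $K_0$ and \cite{Nav} for higher $K$-groups. We use this
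comparison in the form given by Neeman \cite{Nee}.

\section{Preparations}

Locally compact groups are Hausdorff and lie in a fixed universe, so that our
categories are small in the next one. For a field $F$, an object of $\LCA_F$ is
an $F$-vector space with a locally compact group topology for which each scalar
acts continuously. Morphisms are continuous linear maps. This category is
quasi-abelian (cf.\ \cite{HS}), hence exact and idempotent complete. An
\emph{exact sequence} always has three terms: a closed embedding (admissible
monic) followed by its quotient map (admissible epic). Our reference for exact
categories is \cite{Bue}.

We use the following classical facts; see \cite[\S 7, \S 24]{HR}. We write $G^0$
for the identity component of $G$.

\begin{enumerate}
\item[(L1)] Pontryagin duality $G\mapsto G^\vee$ is an exact anti-equivalence of
locally compact abelian groups, and hence of $\LCA_F$. It exchanges compact and
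discrete objects. A compact abelian group is connected if and only if its dual
is torsion-free, and torsion-free if and only if its dual is divisible.
\item[(L2)] Every locally compact abelian group is isomorphic to
$\bR^r\times H$, where $H$ has a compact open subgroup.
\item[(L3)] The group $G/G^0$ is totally disconnected. A compact totally
disconnected group is profinite.
\end{enumerate}

Discrete objects of $\LCA_F$ are projective, since one can lift a basis. By
duality, compact objects are injective.

For an idempotent complete exact category $\mathsf{C}$, let $\Ch^b(\mathsf{C})$
be the stable $\infty$-category of bounded complexes up to chain homotopy, that
is, the dg nerve of the dg category of bounded complexes. Let
$\Ac^b(\mathsf{C})$ be the full subcategory of acyclic complexes, those spliced
together from exact sequences. The derived category is the Verdier quotient
$D^b(\mathsf{C})=\Ch^b(\mathsf{C})/\Ac^b(\mathsf{C})$.

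Let $K$ be a localizing invariant \cite{BGT}. All we need of it is that it takes
each Verdier sequence $\mathcal{N}\to\mathcal{T}\to\mathcal{T}/\mathcal{N}$ of
small stable $\infty$-categories to a fiber sequence. As usual,
$K(\mathsf{C})$ means $K(D^b(\mathsf{C}))$, and $K(F)$ means $K(\Vfd(F))$, where
$\Vfd(F)$ is the category of finite-dimensional vector spaces. Write
$\mathsf{C}^\oplus$ for $\mathsf{C}$ with the split exact structure. Then
$D^b(\mathsf{C}^\oplus)=\Ch^b(\mathsf{C})$, so the definitions give a fiber
sequence
\begin{equation}
K(\Ac^b(\mathsf{C}))\longrightarrow K(\mathsf{C}^\oplus)\longrightarrow K(\mathsf{C}).
\label{eq_taut}
\end{equation}

Recall that $K$ is \emph{additive}: an exact sequence
$f'\hookrightarrow f\twoheadrightarrow f''$ of exact functors gives
$f_*=f'_*+f''_*$. In particular, $K$ vanishes on the category of discrete
$F$-vector spaces and on that of compact ones. This is the \emph{Eilenberg
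swindle}: the endofunctor $f=\bigoplus_{\mathbb{N}}$, resp.\
$f=\prod_{\mathbb{N}}$, satisfies $f\cong\id\oplus f$, so $\id_*=0$.

\section{Structure of objects}\label{sect_structure}

Until the end of \S\ref{sect_main}, $F$ is a number field with ring of integers
$\cO$. In particular, all objects of $\LCA_F$ are torsion-free.

\begin{definition}\label{def_ab}
A \emph{vector group} is a topological group isomorphic to some $\bR^r$. A
locally compact abelian group is \emph{topologically torsion} if it is totally
disconnected and is the union of its compact subgroups.\footnote{Equivalently,
the group and its dual are both totally disconnected \cite[(24.17)]{HR}. This is
the characterization given in the introduction of \cite{AB}.} An \emph{adelic
block} is a direct sum $W\oplus B$ in $\LCA_F$, where $W$ is a vector group and
$B$ is topologically torsion. Adelic blocks form the full subcategory
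$\LCA_{F,ab}$.
\end{definition}

For example, $\bA$ is an adelic block. A vector group is connected and has no
non-zero compact subgroup, so there are no non-zero continuous homomorphisms
between $W$ and $B$ in either direction. By (L2), $B$ has a compact open
subgroup. For any such subgroup $L$, each compact subgroup of $B$ has finite
image in $B/L$, and so lies in some $\frac1mL$. Hence
\begin{equation}
B=\bigcup_{m\geq1}\tfrac1mL. \label{eq_union}
\end{equation}

\begin{proposition}\label{prop_structure}
Every $G\in\LCA_F$ has closed subspaces $c(G)\subseteq q(G)\subseteq G$,
preserved by all morphisms, with the following properties.
\begin{enumerate}
\item The object $c(G)$ is compact, $a(G):=q(G)/c(G)$ is an adelic block, and
$d(G):=G/q(G)$ is discrete.
\item Both inclusions split, so $G\cong c(G)\oplus a(G)\oplus d(G)$.
\item If $G$ is compact, an adelic block, or discrete, then $(c(G),q(G))$ equals
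$(G,G)$, $(0,G)$, or $(0,0)$, respectively.
\end{enumerate}
In particular, for $C$ compact, $A$ an adelic block and $D$ discrete,
\begin{equation}
\Hom(C,A)=\Hom(C,D)=\Hom(A,D)=0. \label{eq_vanish}
\end{equation}
\end{proposition}

\begin{proof}
Let $G^b$ be the union of the compact subgroups of $G$. The subgroups $G^0$ and
$G^b$ are preserved by all continuous homomorphisms, including the scalars. Put
\[
c(G):=G^0\cap G^b,\qquad q(G):=G^0+G^b.
\]
By (L2), write $G=\bR^r\times H$ as a topological group, with $M\subseteq H$ a
compact open subgroup. Then $G^0=\bR^r\times M^0$ and
$M\subseteq G^b\subseteq H$. So $c(G)=M^0$ is compact, $q(G)=\bR^r\times G^b$ is
open, and $a(G)=\bR^r\times(G^b/M^0)$. The two factors of $a(G)$ are the images
of $G^0$ and $G^b$, hence are $F$-subspaces. The second is topologically torsion
by (L3), since $M^0$ is the identity component of $G^b$. This proves (1). Claim
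(2) holds because $c(G)$ is injective and $d(G)$ is projective.

For (3), a compact $G$ has torsion-free dual, so $G^0=G^b=G$ by (L1). An adelic
block $G=W\oplus B$ has $G^0=W$ and $G^b=B$. A discrete $G$ has $G^0=G^b=0$, as
it is torsion-free.
\end{proof}

\begin{lemma}\label{lem_projinj}
Adelic blocks are projective and injective in $\LCA_F$.
\end{lemma}

\begin{proof}
\textit{(Step 1)} For projectivity, it suffices to split every admissible epic
$\pi\colon G\twoheadrightarrow A$ in which $A$ is either a vector group or
topologically torsion. We first find a continuous additive section $s$. By (L2),
$G$ has an open subgroup $\bR^r\times M$ with $M$ compact. Its image in $A$ is
open.

If $A$ is a vector group, then $\pi(M)=0$. So $\bR^r\to A$ is an $\bR$-linear
map with open image, and it has a linear section.

If $A$ is topologically torsion, then $\pi(\bR^r)=0$, so $L:=\pi(M)$ is compact
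and open. As $L$ is torsion-free, $L^\vee$ is divisible, and the injection of
discrete groups $L^\vee\to M^\vee$ splits. Dually, $M\to L$ has a continuous
section. By Equation \ref{eq_union} it extends $\bQ$-linearly to a section
$s\colon A\to G$, which is continuous because $L$ is open.

\textit{(Step 2)} The section $s$ is additive, hence $\bQ$-linear. Since $F/\bQ$
is separable, there is an element $\sum\alpha_i\otimes\beta_i$ of
$F\otimes_\bQ F$ with $\sum\alpha_i\beta_i=1$ and
$\sum\lambda\alpha_i\otimes\beta_i=\sum\alpha_i\otimes\beta_i\lambda$ for all
$\lambda\in F$. (Take dual bases for the trace form.) Then
$x\mapsto\sum\alpha_is(\beta_ix)$ is a continuous $F$-linear section of $\pi$.

\textit{(Step 3)} By Proposition \ref{prop_structure}, the adelic blocks are
exactly the objects with no non-zero compact or discrete direct summand. This
condition is self-dual. So the dual of an adelic block $A$ is projective, which
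means that $A$ is injective.
\end{proof}

It follows that $\LCA_{F,ab}$ is closed under extensions and direct summands,
and that its induced exact structure is the split one.

\section{A normal form for exact sequences}\label{sect_normalform}

Recall that $F$ is discrete in $\bA$ with compact quotient
\cite[Chapter IV, \S 2]{Weil}. For $V\in\Vfd(F)$ we thus have the exact sequence
\[
E(V):=\bigl[\,V\hookrightarrow V\otimes_F\bA\twoheadrightarrow V\otimes_F(\bA/F)\,\bigr],
\]
a direct sum of $\dim V$ ad\`{e}le sequences. We regard exact sequences as
complexes in degrees $-1,0,1$. The next lemma lets us remove split summands.

\begin{lemma}\label{lem_cancel}
Let $\partial\colon X^i\to X^{i+1}$ be either arrow of an exact sequence $X$. In
each of the following cases, $X$ is the direct sum of a split sequence and the
indicated exact sequence $X'$.
\begin{enumerate}
\item $J\subseteq X^i$ is a closed subspace which is an injective object, and
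$\partial|_J$ is an admissible monic. Here $X'$ is obtained by replacing
$\partial$ with $X^i/J\to X^{i+1}/\partial J$.
\item $\rho\colon X^{i+1}\to P$ is a morphism to a projective object, and
$\rho\partial$ is an admissible epic. Here $X'$ is obtained by replacing
$\partial$ with $\ker(\rho\partial)\to\ker\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), let $j$ be the inclusion of $J$ and choose a retraction $r$ of
$\partial j$. The chain map $(j,\partial j)\colon[J\xrightarrow{\id}J]\to X$ has
the retraction $(r\partial,r)$, and its cokernel is $X'$. As a direct summand of
an exact sequence, $X'$ is exact. Case (2) is dual.
\end{proof}

\begin{theorem}\label{thm_normalform}
Every exact sequence in $\LCA_F$ is isomorphic to the direct sum of a split
sequence and $E(V)$ for some $V\in\Vfd(F)$.
\end{theorem}

\begin{proof}
Let $G'\hookrightarrow G\twoheadrightarrow G''$ be exact.

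\textit{(Step 1: the outer terms)} The object $q(G')\cong c(G')\oplus a(G')$ is
injective, and $G''/c(G'')\cong a(G'')\oplus d(G'')$ is projective. We remove
them in turn by Lemma \ref{lem_cancel}. This leaves a sequence
$D\hookrightarrow G\twoheadrightarrow C$ with $D$ discrete and $C$ compact.

\textit{(Step 2: the middle term)} The space $D\cap c(G)$ is discrete and
compact, hence zero. So $c(G)\to C$ is an injection of compact groups, and thus
an admissible monic. Removing $J=c(G)$, we may assume that $c(G)=0$. The
cokernel of $D\to d(G)$ is a discrete quotient of $C$, hence zero. So we may
also remove $P=d(G)$, which replaces $G$ with $q(G)=a(G)$. Both operations keep
the first term discrete and the last term compact. We are left with
\[
D\hookrightarrow A\twoheadrightarrow C,
\]
where $D$ is discrete, $A$ is an adelic block and $C$ is compact.

\textit{(Step 3: finiteness)} Write $A=W\oplus B$ as in Definition
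\ref{def_ab}, choose a compact open subgroup $L\subseteq B$, and put
$\Gamma:=D\cap(W\oplus L)$. By Equation \ref{eq_union}, $\Gamma$ spans $D$ over
$\bQ$. Since $D$ is closed and discrete, $\Gamma\cap(N\times L)$ is finite for
every compact set $N\subseteq W$. So the projection $\Gamma\to W$ has discrete
image, and its kernel is finite and therefore zero. It follows that
$\dim_\bQ D\leq\dim_\bR W<\infty$.

\textit{(Step 4: comparison with $E(D)$)} Both $A$ and $D\otimes_F\bA$ are
adelic blocks, hence injective, and both contain $D$ as a closed subspace. So
$\id_D$ extends to morphisms $f\colon A\to D\otimes_F\bA$ and
$g\colon D\otimes_F\bA\to A$. The endomorphism $gf-1$ kills $D$, so it factors
through a morphism $C\to A$. It is therefore zero by Equation \ref{eq_vanish}.
In the same way $fg-1=0$, since $D\otimes_F(\bA/F)$ is compact. Thus $f$
identifies our sequence with $E(D)$.
\end{proof}

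Taking total complexes extends $E$ to a dg functor on bounded complexes.

\begin{corollary}\label{cor_acyclic}
The functor $E\colon\Ch^b(\Vfd(F))\to\Ac^b(\LCA_F)$ is an equivalence of stable
$\infty$-categories.
\end{corollary}

\begin{proof}
\textit{(Fully faithful)} Put $e:=E(F)$. The source is generated by $F$ under
shifts and cones, so it suffices to show that the map $F\to\Hom^\bullet(e,e)$ to
the complex of graded morphisms is a quasi-isomorphism. As $e$ is exact and
$\bA$ and $\bA/F$ are injective, the complexes $\Hom^\bullet(e,\bA)$ and
$\Hom^\bullet(e,\bA/F)$ are acyclic. Hence the projection $e\to F[1]$ onto the
first term induces a quasi-isomorphism
\[
\Hom^\bullet(e,e)\longrightarrow\Hom^\bullet(e,F[1]).
\]
By Equation \ref{eq_vanish} we have $\Hom(\bA,F)=\Hom(\bA/F,F)=0$. So the target
is $\Hom(F,F)=F$ in degree zero, and the composite $F\to F$ is the identity.

\textit{(Essentially surjective)} By full faithfulness, the essential image is
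closed under shifts and cones. It contains all exact sequences by Theorem
\ref{thm_normalform}, because split sequences are contractible. Now let
$X=[X^0\to\cdots\to X^n]$ be acyclic with $n\geq3$, and let
$Z:=\ker(X^2\to X^3)$. The exact sequence
$[X^0\hookrightarrow X^1\twoheadrightarrow Z]$ maps to $X$, and the cone of this
map is homotopy equivalent to the shorter acyclic complex
$[Z\to X^2\to\cdots\to X^n]$. We conclude by induction on $n$.
\end{proof}

\section{$K$-theory of adelic blocks}\label{sect_Kab}

This section identifies the middle term of the fiber sequence. It is not needed
for the sequence itself. We write $F_v$ for the completion at a place $v$, and
$\cO_v$ for its valuation ring if $v$ is finite. The first lemma is F.~Riesz's
classical compactness argument.

\begin{lemma}\label{lem_riesz}
Let $R$ be the valuation ring of a $p$-adic field, with its compact topology,
and let $G$ be a torsion-free Hausdorff topological $R$-module. Suppose that $U$
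is a compact neighbourhood of $0$ in $G$ and that $pU$ is also a neighbourhood
of $0$. Then $U$ lies in a submodule which is topologically isomorphic to $R^n$
for some finite $n$.
\end{lemma}

\begin{proof}
Cover $U$ by finitely many sets $x_i+pU$, and put $\Lambda:=\sum Rx_i$. This
module is finitely generated and torsion-free, so it is free. As $R^n$ is
compact, a basis gives a homeomorphism $R^n\to\Lambda$, and $\Lambda$ is closed.
Iterating $U\subseteq\Lambda+pU$ gives $U\subseteq\Lambda+p^kU$ for all $k$.
Since $U$ is compact and $p^k\to0$ in $R$, every neighbourhood of $0$ contains
some $p^kU$. Hence $U\subseteq\Lambda$.
\end{proof}

Let $S$ run through the finite sets of places containing all infinite ones.
Define an additive category $\mathsf{J}_S$ as follows. Objects are arbitrary
families $\mathbf{n}=(n_v)$ of non-negative integers, indexed by all places. A
morphism $\mathbf{n}\to\mathbf{n}'$ is a family of $n'_v\times n_v$ matrices,
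with entries in $F_v$ for $v\in S$ and in $\cO_v$ for $v\notin S$. Let
$\mathsf{J}$ be the directed union of the $\mathsf{J}_S$.

\begin{proposition}\label{prop_J}
Sending $\mathbf{n}$ to the restricted product of the $F_v^{n_v}$ with respect
to the $\cO_v^{n_v}$ defines an equivalence $\mathsf{J}\to\LCA_{F,ab}$.
\end{proposition}

\begin{proof}
The restricted product is the direct sum of the vector group
$\prod_{v\mid\infty}F_v^{n_v}$ and the topologically torsion group
\[
B_{\mathbf{n}}=\bigcup_{m\geq1}\tfrac1mL_{\mathbf{n}},\qquad\text{where}\qquad
L_{\mathbf{n}}=\prod_{v\nmid\infty}\cO_v^{n_v}.
\]
As there are no non-zero morphisms between the two types, we treat them
separately. Continuous additive maps of vector groups are the same as
$\bR$-linear maps. So the vector groups in $\LCA_F$ form the category of
finitely generated modules over $F\otimes_\bQ\bR=\prod_{v\mid\infty}F_v$, as
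required. It remains to deal with the finite places.

\textit{(Fully faithful)} Faithfulness is clear. Given
$f\colon B_{\mathbf{n}}\to B_{\mathbf{n}'}$, the group $f(L_{\mathbf{n}})$ is
compact, so $mf$ maps $L_{\mathbf{n}}$ to $L_{\mathbf{n}'}$ for some $m\geq1$.
This map is continuous and $\cO$-linear. Since $\cO$ is dense in
$\prod_v\cO_v$, it is $\prod_v\cO_v$-linear, and hence given by a family of
matrices over the $\cO_v$. Dividing them by $m$ gives a morphism of $\mathsf{J}$
which induces $f$.

\textit{(Essentially surjective)} Let $B\in\LCA_F$ be topologically torsion, and
let $L$ be a compact open subgroup. Replacing $L$ with $\sum\omega_iL$ for a
$\bZ$-basis $(\omega_i)$ of $\cO$, we may assume that $L$ is an $\cO$-module.
Each $mL$ is open, because $m$ acts on $B$ by a homeomorphism. Moreover, $L$ is
profinite by (L3), and an open subgroup of index $m$ contains $mL$. So
$L=\varprojlim L/mL$, where $L/mL$ is a finite $\cO/m\cO$-module. The Chinese
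Remainder Theorem now gives $L=\prod_vL_v$ for compact topological
$\cO_v$-modules $L_v$. If $v$ lies over $p$, then $pL_v=L_v\cap pL$ is open in
$L_v$. Lemma \ref{lem_riesz} with $G=U=L_v$ shows that $L_v\cong\cO_v^{n_v}$.
Thus $L\cong L_{\mathbf{n}}$, and $B\cong B_{\mathbf{n}}$ by Equation
\ref{eq_union}.
\end{proof}

As in \cite{AB}, we now use three general properties of non-connective
$K$-theory.
\begin{enumerate}
\item[(K1)] It commutes with filtered colimits of exact categories.
\item[(K2)] For any family of exact categories, the natural map
$K(\prod_i\mathsf{C}_i)\to\prod_iK(\mathsf{C}_i)$ is an equivalence
(\cite[Theorem 1.2]{KW}, following \cite{Car}).
\item[(K3)] The maps $K_n(\cO_v)\to K_n(F_v)$ are injective
\cite[Chapter V, Corollary 6.9.2]{Wei}. For $n\leq1$ this is elementary.
\end{enumerate}

\begin{theorem}\label{thm_Kab}
For non-connective $K$-theory there is a canonical equivalence
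\[
K(\LCA_{F,ab})\simeq\colim_S\Bigl(\,\prod_{v\in S}K(F_v)\times\prod_{v\notin S}K(\cO_v)\Bigr).
\]
Consequently, for every integer $n$,
\[
K_n(\LCA_{F,ab})\cong\Bigl\{(x_v)\in\prod_vK_n(F_v)\ \Big|\ x_v\in K_n(\cO_v)\text{ for almost all finite }v\Bigr\}.
\]
For $n=0$ the class of $\bA$ corresponds to $(1,1,\ldots)\in\prod_v\bZ$. For
$n=1$ the group is $\bA^\times$, and an id\`{e}le corresponds to the class of
its action on $\bA$.
\end{theorem}

\begin{proof}
The category $\LCA_{F,ab}$ is split exact, so Proposition \ref{prop_J} and (K1)
give $K(\LCA_{F,ab})\simeq\colim_SK(\mathsf{J}_S)$. Up to equivalence,
$\mathsf{J}_S$ is the product of the categories of finitely generated projective
modules over the local rings $F_v$ for $v\in S$ and $\cO_v$ for $v\notin S$.
Thus (K2) gives the first formula. Take homotopy groups and use (K3) to get the
second. Its $v$-th component is induced by the functor
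$\mathbf{n}\mapsto F_v^{n_v}$. Since $\bA$ corresponds to
$\mathbf{n}=(1,1,\ldots)$, the last two claims follow.
\end{proof}

\section{Main theorem}\label{sect_main}

\begin{theorem}\label{thm_main}
Let $F$ be a number field and let $K$ be a localizing invariant with values in
any stable $\infty$-category. There is a canonical fiber sequence
\[
K(F)\longrightarrow K(\LCA_{F,ab})\longrightarrow K(\LCA_F),
\]
whose arrows are induced by $V\mapsto V\otimes_F\bA$ and by the inclusion.
\end{theorem}

\begin{proof}
Equation \ref{eq_taut} and Corollary \ref{cor_acyclic} give a fiber sequence
\[
K(F)\xrightarrow{\ E_*\ }K(\LCA_F^\oplus)\longrightarrow K(\LCA_F).
\]
Let $i\colon\LCA_{F,ab}\to\LCA_F^\oplus$ be the inclusion. This functor and the
functors $c,q,a,d$ of Proposition \ref{prop_structure} are additive, hence exact
for the split structures, and $ai\cong\id$. The natural sequences
$c\hookrightarrow q\twoheadrightarrow ia$ and
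$q\hookrightarrow\id\twoheadrightarrow d$ split at each object, so they are
exact in $\LCA_F^\oplus$. By additivity,
\[
\id_*=c_*+i_*a_*+d_*\qquad\text{on }K(\LCA_F^\oplus).
\]
The functors $c$ and $d$ factor through the compact, resp.\ discrete, spaces, so
$c_*=d_*=0$ by the Eilenberg swindle. Hence $i_*$ and $a_*$ are mutually inverse
equivalences, and we may replace the middle term with $K(\LCA_{F,ab})$. The
second arrow is then induced by the inclusion, and the first by $a\circ E$.
Finally, $a$ kills the outer terms of $E(V)$ and leaves $V\otimes_F\bA$ in
degree zero.
\end{proof}

\begin{remark}
The same proof gives the fiber sequence of \cite{BHR} for a finite-dimensional
semisimple $\bQ$-algebra in place of $F$. In \S\ref{sect_structure} and
\S\ref{sect_normalform}, read `module' for `vector space' and let duality pass
to the opposite algebra. Such an algebra is separable over $\bQ$, all its
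modules are projective, and it generates the finitely generated ones under
direct sums and summands.
\end{remark}

\section{Agreement with class field theory}

\begin{theorem}\label{thm_agreement}
The maps $\psi$ of Equation \ref{eq_psi} are isomorphisms for all finite fields,
$p$-adic fields and number fields.
\end{theorem}

\begin{proof}
For a finite field, $\psi$ is $\pi_1$ of the equivalence in Proposition
\ref{prop_finite}. For a $p$-adic field, it is $\pi_1$ of the equivalence in
Proposition \ref{prop_local}. For a number field, Theorems \ref{thm_main} and
\ref{thm_Kab} give a long exact sequence containing
\[
F^\times\longrightarrow\bA^\times\longrightarrow K_1(\LCA_F)\longrightarrow\bZ\longrightarrow\prod_v\bZ.
\]
The two outer arrows are induced by $-\otimes_F\bA$, so they are the diagonal
maps. In particular the last one is injective, and the second arrow induces an
isomorphism $\bA^\times/F^\times\to K_1(\LCA_F)$. It sends an id\`{e}le to the
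class of its action on $\bA$, so it is $\psi$.
\end{proof}

\appendix

\section{The remaining fields}

In this appendix $K$ is again an arbitrary localizing invariant.

\subsection{Finite fields}

Arndt and Braunling reduce this case to Saito's delooping theorem for Tate
objects \cite{Sai}. We carry out the underlying double swindle directly.

Let $F$ be finite and put $\mathcal{T}:=\Ch^b(\LCA_F)$. Let $\mathcal{C}$,
$\mathcal{D}$ and $\mathcal{N}$ be the full subcategories of complexes with
compact, discrete and finite terms, respectively. Then $K(\mathcal{N})=K(F)$,
and $K(\mathcal{C})=K(\mathcal{D})=0$ by the Eilenberg swindle. So the square
\[
\xymatrix{
K(\mathcal{N}) \ar[r] \ar[d] & K(\mathcal{D}) \ar[d] \\
K(\mathcal{C}) \ar[r] & K(\mathcal{T})
}
\]
defines a map $\Sigma K(F)\to K(\mathcal{T})\to K(\LCA_F)$. On $\pi_1$ of
$K$-theory this is the map $\psi$ of Equation \ref{eq_psi}.

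\begin{proposition}\label{prop_finite}
For a finite field $F$, the map $\Sigma K(F)\to K(\LCA_F)$ is an equivalence.
\end{proposition}

\begin{proof}
\textit{(Step 1)} Any $G\in\LCA_F$ is a torsion group, so by (L2) it has a
compact open subgroup $M$. Then $L:=\sum_{\lambda\in F}\lambda M$ is a compact
open subspace. Every open subspace has a discrete complement, since discrete
objects are projective. Now let $\pi\colon G\twoheadrightarrow G''$ be an
admissible epic. Then $G''=\pi(L)\oplus D$ with $D$ discrete. The summand $D$
lifts to $G$. The admissible epic $L\twoheadrightarrow\pi(L)$ splits, because
its kernel is compact and hence injective. So $\pi$ splits. Thus $\LCA_F$ is
split exact, and $\mathcal{T}=D^b(\LCA_F)$.

\textit{(Step 2)} Mapping spaces in a Verdier quotient are the filtered colimits
\[
\Map_{\mathcal{T}/\mathcal{C}}(X,Y)=\colim_{Z\to Y,\ Z\in\mathcal{C}}\Map_{\mathcal{T}}\bigl(X,\cone(Z\to Y)\bigr),
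\]
see \cite[Theorem I.3.3]{NS}. If $Y\in\mathcal{D}$, the image of a chain map
$Z\to Y$ with $Z\in\mathcal{C}$ is a subcomplex with finite terms. So the maps
with source in $\mathcal{N}$ are cofinal, and
$\mathcal{D}/\mathcal{N}\to\mathcal{T}/\mathcal{C}$ is fully faithful. It is
essentially surjective, because the objects $G$ of $\LCA_F$ generate
$\mathcal{T}$ under shifts and cones, and $G$ becomes isomorphic to the discrete
space $G/L$ in the quotient. Hence the square induces an equivalence on the
cofibers of its rows, so it is a pushout.
\end{proof}

\subsection{$p$-adic fields}

\begin{proposition}\label{prop_local}
Let $F$ be a finite extension of $\bQ_p$. Giving a finite-dimensional space its
standard topology defines an equivalence of exact categories
$\Vfd(F)\to\LCA_{F,\mathrm{top}}$. Hence
$K(F)\simeq K(\LCA_{F,\mathrm{top}})$.
\end{proposition}

\begin{proof}
Let $G\in\LCA_{F,\mathrm{top}}$, and let $R$ be the valuation ring of $F$. Since
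$p$ acts by a homeomorphism, Lemma \ref{lem_riesz} applies to any compact
neighbourhood of $0$. It yields an open submodule $\Lambda\cong R^n$. Every
$x\in G$ satisfies $p^kx\to0$, so $G=\bigcup_kp^{-k}\Lambda$ is $F^n$ with its
standard topology. Between such spaces every linear map is continuous, every
linear injection is a closed embedding, and every linear surjection is open.
\end{proof}

\end{document}
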